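\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}

\begin{document}
\title{On Characteristic Determinants of Laplacians on Compact Riemann Surfaces Equipped with Pullbacks of the Round Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $f$ be a meromorphic function of degree $N$, with arbitrary ramification, on a compact Riemann surface of genus $g$. Let $\Delta_F$ be the Friedrichs Laplacian of the pullback of the round metric by $f$. We evaluate the $\zeta$-regularized determinant $\Det(\Delta_F-\lambda)$ as a function of both the moduli and the spectral parameter. Up to explicit factors it is the isomonodromic tau-function of a Fuchsian system of rank $2N+2g-2$. The poles of the system are the critical values of $f$ and their antipodes, and its monodromy is read off from the topology of the covering. Consequently, outside an explicit discrete set, the eigenvalues of $\Delta_F$ are exactly the values of $\lambda$ for which a Riemann--Hilbert problem has no solution. The problems at high energies are obtained from those at low energies by a rational recursion. The results hold for any flat unitary bundle on the punctured sphere.

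\section{Introduction}

Determinants of Laplacians on surfaces with conical singularities can now be evaluated in considerable generality. For the pullback of the round metric by a meromorphic function with simple critical points, Kalvin and Kokotov~\cite{KK} expressed $\Det'\Delta_F$ through the Bergman tau-function. Kalvin~\cite{K} replaced the round metric by a conical metric $\rho|dz|^2$ and obtained
\begin{equation}\label{old}
\Det'\Delta_F=C\det\Im\mathbb B\,|\tau|^2\prod_k\rho(z_k,\bar z_k)^{1/8}.
\end{equation}
Later work deals with general conformal changes of conical metrics~\cite{K2}, Belyi functions~\cite{K3}, and Hurwitz spaces with arbitrary ramification~\cite{Liou}. A formula such as~\eqref{old} extracts one number from the spectrum. The spectrum itself is the zero set of the entire function $\Det(\Delta_F-\lambda)$. For a smooth hyperbolic surface this function is given by the Selberg zeta function. In this paper we find it for all branched coverings of the round sphere.

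Let $X$ be a compact Riemann surface of genus $g$, and let $f:X\to\mathbb CP^1$ have degree $N\geq2$ and critical values $z_1,\dots,z_n$. We equip $X$ with the pullback of $4(1+|z|^2)^{-2}|dz|^2$ and write $z^*=-1/\bar z$ for the antipode of $z$. After a rotation no $z_k$ is $0$ or $\infty$. We assume that no two critical values are antipodal; the remaining case follows by continuity. Put $\lambda=s(s-1)$ and
\begin{equation}\label{P}
P_\xi(z)=\Bigl(\frac{z-z^*}{(\xi-z)(\xi-z^*)}\Bigr)^s=\Bigl(\frac{1+|z|^2}{(\xi-z)(1+\xi\bar z)}\Bigr)^s .
\end{equation}
For $s\notin\mathbb Z$ the first homology of $X\setminus f^{-1}\{\xi,\xi^*\}$ with coefficients in the branches of $P_\xi\circ f$ has dimension $M=2N+2g-2$. As $\xi$ moves, these spaces form a local system $\mathcal H_s$ on $\mathbb C\setminus\{z_k,z_k^*\}$. Its monodromy depends only on $e^{2\pi is}$ and on the permutations describing the covering. Let $\tau_s$ be the Jimbo--Miwa--Ueno tau-function of the Fuchsian system with this monodromy and with the exponents listed in Lemma~\ref{residues}. Our main result is the formula
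\begin{equation}\label{main}
\Det(\Delta_F-\lambda)=C\,D_0(\lambda)^N\,\tau_s(z_1,\dots,z_n,z_1^*,\dots,z_n^*)\prod_{k=1}^n(z_k-z_k^*)^{-\theta_k}.
\end{equation}
Here $\theta_k$ is the sum of $(e-1)\lambda+\frac16(e-\frac1e)$ over the ramification indices $e$ above $z_k$, and
\begin{equation}\label{D0}
D_0(\lambda)=e^{2(s-1/2)^2-4\zeta_R'(-1)}G(s)G(1+s)G(1-s)G(2-s)
\end{equation}
is the characteristic determinant of the round sphere ($G$ is the Barnes function and $\zeta_R$ the Riemann zeta function, cf.~\cite{Vor}). With the normalization of $\tau_s$ given in Theorem~\ref{T}, the constant $C$ depends neither on the moduli nor on $\lambda$. Thus the quotient $\Det(\Delta_F-\lambda)/\Det'\Delta_F$ contains no undetermined constant. A discrete set of values of $s$ is excluded in~\eqref{main}, and there the determinant is obtained by continuity.

It follows that $\lambda$ is an eigenvalue exactly when the Riemann--Hilbert problem for $\mathcal H_s$ is unsolvable. Since $\mathcal H_{s-1}=\mathcal H_s$, the problems for $s$ and $s-1$ are related by a rational transformation. This gives an algebraic criterion for $(s-1)(s-2)$ to be an eigenvalue in terms of data at the energy $s(s-1)$ (Corollary~\ref{rec}).

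As an illustration take $N=2$, $g=0$, and two critical values at spherical distance $\vartheta$. Write $x=\sin^2(\vartheta/2)$, $\nu=s-\frac12$, and $\Det(\Delta_F-\lambda)=D_0(\lambda)D(x)$. Then $\sigma=x(x-1)D'/D$ solves the Painlev\'e VI equation
\begin{equation}\label{PVI}
\bigl(x(1-x)\sigma''\bigr)^2=4(x\sigma'-\sigma)\bigl(\sigma+(1-x)\sigma'\bigr)(\sigma'-\nu^2).
\end{equation}
For $2\nu\notin\mathbb Z$ it is the unique nonlinear solution that is analytic at $x=1$ and satisfies
\begin{equation}\label{init}
\sigma(1)=0,\qquad \sigma'(1)=\nu^2/\sin^2\pi\nu .
\end{equation}
For $\lambda=\ell(\ell+1)$, $\ell=0,1,\dots$, the solution degenerates and $D(x)=D(1)x^{(\ell+1/2)^2}$. The case $\ell=0$ is the example in~\cite{K} with the round metric.

Several ideas used below come from earlier work. Sato, Miwa and Jimbo~\cite{SMJ} derived deformation equations by applying infinitesimal isometries to singular solutions of a massive equation in the plane. This was carried over to the hyperbolic disk in~\cite{NT,PBT}. The monodromy in these papers is abelian and the space is noncompact. For a sphere with two branch points, nonlinear ordinary differential equations were found by Casini and Huerta~\cite{CH}. At $\lambda=0$, the relation between Bergman and isomonodromic tau-functions is due to Kokotov and Korotkin~\cite{KoKo}, and the doubling of the critical values appears in Shramchenko's work~\cite{Shr}. Our singular solutions and their coefficients are those of~\cite{HK,KK,K}. Our period integrals are modelled on those of Lewis and Zagier~\cite{LZ}, and $\mathcal H_s$ is a two-point variant of Katz's middle convolution~\cite{Katz}. The new points are the identification of the $\zeta$-regularized determinant with a tau-function for all $\lambda$ and for noncommutative monodromy, and the computation of the monodromy of the Fuchsian system. The method needs the symmetries of the round metric; it does not cover the other metrics $\rho|dz|^2$ in~\eqref{old}.

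Section~\ref{S2} collects preliminaries. In Section~\ref{S3} we build a Fuchsian system from the coefficients of singular solutions, and in Section~\ref{S4} we find its monodromy. Section~\ref{S5} studies how the determinant changes when the conical points move. In Section~\ref{S6} we prove~\eqref{main} and its consequences.

\section{Preliminaries}\label{S2}

Let $Z=(z_1,\dots,z_n)$ be distinct points of $\mathbb C\setminus\{0\}$. Let $W$ be a flat Hermitian bundle of rank $N$ over $\mathbb CP^1\setminus Z$ with nontrivial monodromy about each $z_k$. The round Laplacian
$$
\Delta=-(z-z^*)^2\partial_z\partial_{z^*}
$$
acts on sections of $W$. The domain of its Friedrichs extension $\Delta_F$ consists of the sections $u$ of finite energy with $\Delta u\in L^2$. For $W=f_*\mathbb C$ this operator is unitarily equivalent to the one in the Introduction.

Near $z_k$ the bundle is an orthogonal sum of flat line bundles. Sections of a summand are functions that acquire a factor $e^{2\pi i\alpha}$, $0\leq\alpha<1$, after a positive turn about $z_k$. To each summand with $\alpha\neq0$ we attach two indices $j$, $j^*$, with $(j^*)^*=j$, and set
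$$
(y_j,a_j,\alpha_j)=(z,z_k,\alpha),\qquad (y_{j^*},a_{j^*},\alpha_{j^*})=(z^*,z_k^*,1-\alpha).
$$
Let $2M$ be the total number of indices, and let
$$
\theta_k=\sum_\alpha\bigl(\lambda+\alpha(1-\alpha)\bigr),
$$
the sum being over the nontrivial summands at $z_k$. If $W=f_*\mathbb C$, a point of ramification index $e$ contributes $\alpha=1/e,\dots,(e-1)/e$. Hence $M$ and $\theta_k$ are as in the Introduction. We call $s$ \emph{admissible} if $2s\notin\mathbb Z$ and $s-\alpha_j\notin\mathbb Z$ for all $j$.

Put $d_j=a_j-a_j^*$ and $w_j=d_j(y_j-a_j)/(y_j-a_j^*)$. If $r$ is the distance to $z_k$, then $w_jw_{j^*}=d_j^2\tan^2(r/2)$. Separation of variables gives the following solutions of $\Delta u=\lambda u$ in the corresponding summand:
\begin{equation}\label{modes}
e_j^p=w_j^\beta\,{}_2F_1\bigl(s,1-s;1+\beta;\sin^2\tfrac r2\bigr)=w_j^\beta\Bigl(1-\frac{\lambda}{\beta+1}\frac{w_jw_{j^*}}{d_j^2}+\cdots\Bigr),
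\end{equation}
where $\beta=\alpha_j+p$, $p\in\mathbb Z$. Since $\beta\notin\mathbb Z$, each angular frequency is carried by two independent modes, one with index $j$ and one with index $j^*$. So the nontrivial components of any solution $u$ in a punctured disk expand in these modes. We denote the coefficients by $c_j^p(u)$.

We consider only solutions whose components in the trivial summands are smooth at $z_k$. Such a solution has finite energy near $z_k$ if and only if $c_j^p(u)=0$ for all $p<0$; we then call it \emph{regular} at $z_k$. If $\lambda\notin\sigma(\Delta_F)$, a global solution is therefore determined by its coefficients with $p<0$. With a cut-off function $\chi$ equal to $1$ near $z_k$, put
$$
Y_j=\chi e_j^{-1}-(\Delta_F-\lambda)^{-1}(\Delta-\lambda)\chi e_j^{-1},\qquad \Gamma_{lj}=\alpha_l\,c_l^0(Y_j).
$$
Thus $Y_j$ is the solution whose only nonzero coefficient with $p<0$ is $c_j^{-1}=1$. At a simple critical point $2\Gamma_{jj}$ is the quantity $b(\lambda)-b(-\infty)$ of~\cite{K}.

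The complexified Killing fields of the sphere are $K_q=q(z)\partial_z+q(z^*)\partial_{z^*}$, where $q$ is a polynomial of degree at most $2$. They commute with $\Delta$. For $q(y)=1,y,y^2$ we write $K_0,K_1,K_2$. Then
\begin{equation}\label{cas}
[K_0,K_1]=K_0,\qquad [K_0,K_2]=2K_1,\qquad \Delta=K_1^2-K_1-K_2K_0.
\end{equation}

\begin{lemma}\label{ladder}
With $\beta=\alpha_j+p$ and $q_0=q'(a_j)-2q(a_j)/d_j$ we have
$$
K_qe_j^p=q(a_j)\beta\,e_j^{p-1}+q_0\beta\,e_j^p+\frac{q(a_j^*)}{d_j^2}\Bigl(\beta-\frac\lambda{\beta+1}\Bigr)e_j^{p+1}.
$$
\end{lemma}
\begin{proof}
In the coordinates $w=w_j$, $\tilde w=w_{j^*}$,
$$
K_q=q(a_j)\bigl(\partial_w+d_j^{-2}\tilde w^2\partial_{\tilde w}\bigr)+q_0\bigl(w\partial_w-\tilde w\partial_{\tilde w}\bigr)+q(a_j^*)\bigl(d_j^{-2}w^2\partial_w+\partial_{\tilde w}\bigr).
$$
The three Killing fields in parentheses map $e_j^p$ to solutions equal to $w^{\beta-1}$, $w^\beta$, $w^{\beta+1}$, respectively, times a power series in $w\tilde w$. These solutions are multiples of modes, and~\eqref{modes} gives the multiples.
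\end{proof}

For the line bundle with exponent $\alpha$ and two antipodal singular points the eigenvalues are $\mu(\mu+1)$, where $\mu=k+\alpha$ or $\mu=k+1-\alpha$, $k=0,1,\dots$, with multiplicity $k+1$. By finite propagation speed, $\Tr e^{-t\Delta_F}$ differs by $O(t^\infty)$ from a linear combination of heat traces of these models and of the round sphere. Its short time expansion therefore has no logarithms. For $\lambda<0$ we may define $\Det(\Delta_F-\lambda)=\exp\{-\zeta'(0)\}$, where $\zeta$ is the zeta function of $\Delta_F-\lambda$. As usual (see~\cite{Vor}), for fixed $\lambda_0<0$ we have
\begin{equation}\label{had}
\Det(\Delta_F-\lambda)=e^{b_0+b_1\lambda}{\det}_2\bigl(\Id-(\lambda-\lambda_0)(\Delta_F-\lambda_0)^{-1}\bigr).
\end{equation}
Here $\det_2$ is the Hilbert--Schmidt determinant and $b_0,b_1$ are real and independent of $\lambda$. This extends the determinant to an entire function whose zeros are the eigenvalues, counted with multiplicity.

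\section{A Fuchsian system for the coefficients $\Gamma_{lj}$}\label{S3}

In this section and the next we assume that the set $\mathsf A=\{z_k,z_k^*\}$ consists of $2n$ distinct points, that $s$ is admissible, and that $\lambda\notin\sigma(\Delta_F)$. Introduce the row $Y=(Y_j)$ and the $2M\times2M$ matrices
$$
U=\diag(a_j),\qquad V_{lj}=(a_l-a_j)\Gamma_{lj}+(\alpha_j-1)\delta_{lj}.
$$

\begin{lemma}\label{V}
We have
\begin{gather}
K_1Y=(K_0Y)U+YV,\qquad K_2Y=(K_1Y)U+YUV,\label{rel}\\
(V+s)(V+1-s)=0,\label{quad}\\
\Gamma_{jj}=\sum_{l:\,a_l\neq a_j}\frac{V_{jl}V_{lj}}{a_j-a_l}-\frac{\lambda+\alpha_j(1-\alpha_j)}{a_j-a_j^*}.\label{ham}
\end{gather}
\end{lemma}
\begin{proof}
Let $q(y)=(y-a_j)h(y)$ with $\deg h\leq1$. By Lemma~\ref{ladder} the solution $K_qY_j$ has no modes with $p<-1$, and
$$
c_l^{-1}(K_qY_j)=q(a_l)\Gamma_{lj}+q'(a_j)(\alpha_j-1)\delta_{lj}=h(a_l)V_{lj}.
$$
Hence $K_qY_j=\sum_lY_l\,h(a_l)V_{lj}$. The choices $h=1$ and $h=y$ give~\eqref{rel}.

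From~\eqref{cas} and~\eqref{rel} we get
$$
K_1^2Y=(K_0K_1Y-K_0Y)U+(K_1Y)V,\quad K_2K_0Y=(K_0K_1Y)U+(K_0Y)UV-2K_1Y.
$$
Therefore $\lambda Y=\Delta Y=\bigl(K_1Y-(K_0Y)U\bigr)(V+1)=YV(V+1)$. The $Y_j$ are linearly independent, so $V(V+1)=\lambda$. This is~\eqref{quad}.

Finally, take $h=1$ and apply $c_j^0$ to the equality $K_qY_j=\sum_lY_lV_{lj}$. Since $q(a_j^*)=-d_j$, Lemma~\ref{ladder} gives
$$
\Gamma_{jj}-\frac1{d_j}\Bigl(\alpha_j-1-\frac\lambda{\alpha_j}\Bigr)=\frac{\alpha_j-1}{\alpha_j}\Gamma_{jj}+\frac1{\alpha_j}\sum_{l:\,a_l\neq a_j}\Gamma_{jl}V_{lj}.
$$
Multiplying by $\alpha_j$ we obtain~\eqref{ham}.
\end{proof}

By~\eqref{quad} the matrix $V$ is diagonalizable with eigenvalues $-s$ and $s-1$. Its trace is $\sum(\alpha_j-1)=-M$, so both have multiplicity $M$. We can thus write
$$
V+1-s=BL,
$$
where $B$ is $2M\times M$, $L$ is $M\times2M$, and both have rank $M$. Let $E_a$ be the coordinate projection onto the indices $j$ with $a_j=a$. Consider the following system for a row $\eta$ of length $M$:
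\begin{equation}\label{fuchs}
\frac{d\eta}{d\xi}=\eta\sum_{a\in\mathsf A}\frac{A_a}{\xi-a},\qquad A_a=LE_aB.
\end{equation}

\begin{lemma}\label{residues}
We have $\sum_aA_a=(1-2s)\Id$. Each $A_a$ is diagonalizable. Its nonzero eigenvalues are $\alpha_j-s$, where $a_j=a$, and the corresponding left eigenvectors are the rows $B_j$ of $B$. Moreover,
\begin{equation}\label{form}
\sum_j\Gamma_{jj}\,da_j=\sum_{a\neq b}\frac{\tr A_aA_b}{a-b}\,da-\sum_k\theta_k\,d\log(z_k-z_k^*).
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{quad}, $BLBL=(1-2s)BL$, whence $LB=(1-2s)\Id$. The block $E_aBLE_a$ is $\diag(\alpha_j-s)$, which is invertible. So the rows $B_j$ with $a_j=a$ are independent and satisfy $B_jA_a=(\alpha_j-s)B_j$. The rank of $A_a$ is at most their number, which proves the second assertion. For $a\neq b$ we have $\tr A_aA_b=\tr E_aVE_bV$, and~\eqref{form} follows from~\eqref{ham}.
\end{proof}

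\section{Monodromy of the Fuchsian system}\label{S4}

For $\xi\in\mathbb C\setminus\mathsf A$ consider the first homology of $\mathbb CP^1\setminus(Z\cup\{\xi,\xi^*\})$ with the following local coefficients: a path carries a flat section of $W^*$ and a branch of the function~\eqref{P}. Let $\mathcal H_s(\xi)$ be its quotient by the small loops about the points $z_k$ that carry single-valued flat sections. For $W=f_*\mathbb C$ this is the space described in the Introduction.

The punctured sphere retracts onto a bouquet of loops about $z_1,\dots,z_n,\xi$. Hence the homology is the kernel of a map $(\mathbb C^N)^{n+1}\to\mathbb C^N$. On the last summand this map is the nonzero scalar $e^{\pm2\pi is}-1$, so the kernel is $(\mathbb C^N)^n$. The small loops span the direct sum of the spaces of local invariants. Thus $\dim\mathcal H_s(\xi)=M$.

The punctured spheres form a fibration over the space of pairs $(Z,\xi)$, and $W$ is carried along when $Z$ moves. Therefore $\mathcal H_s$ is a local system in $\xi$ whose monodromy does not change as $Z$ moves. Since $P_\xi$ is the $s$-th power of a single-valued function, $\mathcal H_{s-1}\cong\mathcal H_s$.

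\begin{lemma}\label{mon}
The local system of solutions of~\eqref{fuchs} is isomorphic to $\mathcal H_s$.
\end{lemma}
\begin{proof}
A direct computation gives
\begin{equation}\label{KP}
\Delta P_\xi=\lambda P_\xi,\qquad K_qP_\xi=-\bigl(q(\xi)\partial_\xi+sq'(\xi)\bigr)P_\xi .
\end{equation}
If $\Delta u=\lambda u$, the form $[u,P_\xi]=P_\xi\,\partial u+u\,\bar\partial P_\xi$ is closed. For a locally constant $\gamma\in\mathcal H_s(\xi)$ put
$$
\Phi_\gamma(u)=\int_\gamma[u,P_\xi].
$$
The integrals over the small loops vanish, because the trivial components of $u$ are smooth. So $\Phi_\gamma(u)$ is well defined, and it is holomorphic in $\xi$. The Lie derivative of $[u,P_\xi]$ along $K_q$ is exact and equals $[K_qu,P_\xi]+[u,K_qP_\xi]$. By~\eqref{KP},
$$
\Phi_\gamma(K_qu)=(q\partial_\xi+sq')\Phi_\gamma(u).
$$
For the row $\Phi=(\Phi_\gamma(Y_j))_j$ the two relations~\eqref{rel} now give
$$
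\Phi'(\xi-U)=\Phi(V-s),\qquad \Phi(\xi-U)(V+s)=0 .
$$
By the second equality, $\Phi(\xi-U)=\eta_\gamma L$ for a unique row $\eta_\gamma$. By the first, $\eta_\gamma'L=\Phi BL=\eta_\gamma L(\xi-U)^{-1}BL$. Thus $\eta_\gamma$ solves~\eqref{fuchs}, and $\gamma\mapsto\eta_\gamma$ is a morphism between local systems of rank $M$. It remains to show that it is onto.

Let $a_j=a=z_k$ and let $\xi$ be close to $a$. Let $\gamma_j$ be the Pochhammer double loop about $a$ and $\xi$, carrying the flat covector that picks out the summand of $j$. We take it to be a fixed contour in the variable $v=(z-a)/(\xi-a)$. When $\xi$ goes round $a$, the solution $\eta_{\gamma_j}$ is multiplied by $e^{2\pi i(\alpha_j-s)}\neq1$.

On this contour $P_\xi$ equals $(\xi-z)^{-s}$ times a smooth factor tending to $1$. The relevant component of $Y_l$ is $o(|\xi-a|^{-1})$. Since $w_{j^*}$ is antiholomorphic, its $z$-derivative is
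$$
\delta_{jl}(\alpha_j-1)(z-a)^{\alpha_j-2}+o(|\xi-a|^{\alpha_j-2}).
$$
Consequently, as $\xi\to a$ along a ray,
$$
\Phi_{\gamma_j}(Y_l)=(\xi-a)^{\alpha_j-1-s}\Bigl(\delta_{jl}(\alpha_j-1)\oint v^{\alpha_j-2}(1-v)^{-s}\,dv+o(1)\Bigr).
$$
The integral is a nonzero multiple of $\bigl(\Gamma(2-\alpha_j)\Gamma(s)\Gamma(\alpha_j-s)\bigr)^{-1}$, where $\Gamma(\cdot)$ is Euler's function. It does not vanish for admissible $s$. Hence the solutions $\eta_{\gamma_j}$ with the same $a_j$ and $\alpha_j$ are linearly independent. Those with different $\alpha_j$ belong to different eigenvalues of the local monodromy.

For $a=z_k^*$ we argue in the same way in the variable $z^*$. The double loop now encircles $z_k$ and $\xi^*$, and we use that $[u,P_\xi]$ differs from $-(P_\xi\,\bar\partial u+u\,\partial P_\xi)$ by an exact form.

No two eigenvalues of $A_a$ differ by a nonzero integer. So the monodromy $\mu_a$ of~\eqref{fuchs} about $a$ is conjugate to $e^{2\pi iA_a}$. By Lemma~\ref{residues} the solutions $\eta_{\gamma_j}$ with $a_j=a$ span the range of $\mu_a-\Id$. Thus the cokernel of our morphism has trivial monodromy about every $a\in\mathsf A$, and hence along a large circle. But the monodromy of~\eqref{fuchs} along a large circle is the scalar $e^{-4\pi is}\neq1$. The cokernel is therefore zero.
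\end{proof}

We denote by $\mathrm{RH}_s$ the following Riemann--Hilbert problem: find a Fuchsian system with poles in $\mathsf A$ and local system of solutions $\mathcal H_s$, whose residues have the sum and the conjugacy classes given in Lemma~\ref{residues}. Since the exponents are nonresonant, two fundamental matrices with the same monodromy differ by a factor that is holomorphic and invertible on $\mathbb CP^1$. So a solution is unique up to conjugation by a constant matrix. We have shown that~\eqref{fuchs} solves $\mathrm{RH}_s$ whenever $\lambda\notin\sigma(\Delta_F)$.

\section{Variation of the determinant under perturbation of conical singularities}\label{S5}

In this section antipodal pairs are allowed.

\begin{lemma}\label{var}
The determinant is real-analytic in $Z$ for every $\lambda$. For $\lambda\notin\sigma(\Delta_F)$,
\begin{equation}\label{dlog}
d\log\Det(\Delta_F-\lambda)=\sum_j\Gamma_{jj}\,da_j .
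\end{equation}
\end{lemma}
\begin{proof}
Let $\Omega$ be a small geodesic disk centred at $z_k$. Let $\chi\in C_c^\infty(\Omega)$ be radial and equal to $1$ near $z_k$. For small $w\in\mathbb C$ let $r_w$ be the rotation moving $z_k$ to $z_k+w$ along a geodesic, and put $\phi_w(z)=z+\chi(z)(r_w(z)-z)$. Pulling back by $\phi_w$, we identify the perturbed operator with an operator on the fixed bundle $W$. Its coefficients are analytic in $w$ and differ from those of $\Delta$ only on a compact annulus in $\Omega\setminus\{z_k\}$. Doing this at all points $z_k$ we get an analytic family with a fixed domain. In particular the resolvent is real-analytic in $Z$ in the Hilbert--Schmidt norm, and the $\Gamma_{lj}$ are real-analytic in $Z$.

Let $\lambda<0$, and let a dot denote the derivative in a real direction of $w$ at $w=0$. Then $\dot r=K_q$ with $q_0=0$ in Lemma~\ref{ladder}, and $\dot a_j=q(a_j)$ for the indices attached to $z_k$. Also $\dot\Delta=[\chi K_q,\Delta]$, an operator supported in the annulus.

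Let $\Delta_\Omega$ be the Friedrichs Laplacian in $\Omega$ with the Dirichlet condition on $\partial\Omega$. The rotation by $\pi$ about $z_k$ lifts to $W|_\Omega$, commutes with $\Delta_\Omega$, and changes the sign of $\dot\Delta$. Hence $\Tr\dot\Delta e^{-t\Delta_\Omega}=0$, and Duhamel's formula gives
$$
(\Tr e^{-t\Delta_F})^{\textstyle\cdot}=-t\Tr\dot\Delta\bigl(e^{-t\Delta_F}-e^{-t\Delta_\Omega}\bigr).
$$
By finite propagation speed the right hand side is $O(t^\infty)$ as $t\to0$, locally uniformly in $Z$. The Mellin transform now yields
$$
\bigl(\log\Det(\Delta_F-\lambda)\bigr)^{\textstyle\cdot}=\Tr R\dot\Delta,\qquad R=(\Delta_F-\lambda)^{-1}-(\Delta_\Omega-\lambda)^{-1}.
$$
Here $R\dot\Delta$ is a trace class operator in $L^2(\Omega)$, since the kernel of $R$ is smooth in the variable ranging over the annulus. Its range lies in the closed subspace $\mathscr R$ of solutions of $\Delta u=\lambda u$ in $\Omega$ that are regular at $z_k$. So the trace may be computed on $\mathscr R$.

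Let $u\in\mathscr R$. Then $\dot\Delta u=-(\Delta-\lambda)\chi K_qu$. By Lemma~\ref{ladder} the only singular coefficients of $K_qu$ are $c_j^{-1}=\dot a_j\alpha_jc_j^0(u)$. Therefore
$$
(\Delta_F-\lambda)^{-1}\dot\Delta u=-\chi K_qu+\sum_j\dot a_j\alpha_jc_j^0(u)\,Y_j .
$$
The same holds for $\Delta_\Omega$, with the corresponding singular solutions $Y_j^\Omega$. Subtracting, we get
$$
R\dot\Delta u=\sum_j\dot a_j\alpha_jc_j^0(u)\,(Y_j-Y_j^\Omega).
$$
By separation of variables $Y_j^\Omega$ is a combination of $e_j^{-1}$ and $e_{j^*}^0$, so $c_j^0(Y_j^\Omega)=0$. The trace is thus $\sum_j\dot a_j\Gamma_{jj}$.

This proves~\eqref{dlog}, and hence analyticity in $Z$, for $\lambda<0$. Using two negative values of $\lambda$ we see that $b_0$ and $b_1$ in~\eqref{had} are real-analytic in $Z$. So the determinant is jointly analytic in $Z$ and $\lambda$, and~\eqref{dlog} extends to all $\lambda\notin\sigma(\Delta_F)$.
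\end{proof}

Fix a configuration $Z^0$ in the punctured unit disk, and let $\Delta_\epsilon$ be the operator $\Delta_F$ for the configuration $\epsilon Z^0$, $0<\epsilon\leq1$.

\begin{lemma}\label{shrink}
If $\lambda\in\mathbb C$ and $\lambda_0<0$, then
$$
\lim_{\epsilon\to0}\frac{\Det(\Delta_\epsilon-\lambda)}{\Det(\Delta_\epsilon-\lambda_0)}=\Bigl(\frac{D_0(\lambda)}{D_0(\lambda_0)}\Bigr)^N .
$$
\end{lemma}
\begin{proof}
Let $H_0(t)$ be the heat trace of the round sphere. Let $H_\epsilon(t)$ be the Dirichlet heat trace of the complement of the star $\bigcup_k[0,\epsilon z_k^0]$. The flat bundle is trivial on this complement. Domain monotonicity and Kato's inequality give
$$
NH_\epsilon(t)\leq\Tr e^{-t\Delta_\epsilon}\leq NH_0(t).
$$
As $\epsilon\downarrow0$ we have $H_\epsilon(t)\uparrow H_0(t)$, because a point has zero capacity. Moreover $H_0(t)-H_1(t)\leq C(1+t^{-1/2})$, by the Gaussian bound for the difference of the heat kernels in terms of the distance to the star. So $\Theta_\epsilon(t)=NH_0(t)-\Tr e^{-t\Delta_\epsilon}$ tends to zero and satisfies $0\leq\Theta_\epsilon(t)\leq C(1+t^{-1/2})$.

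For $\lambda<0$ the logarithm of the ratio of the two quotients in the lemma is
$$
\int_0^\infty(e^{\lambda t}-e^{\lambda_0t})\,\Theta_\epsilon(t)\,\frac{dt}t .
$$
It tends to zero by dominated convergence.

Convergence of the heat traces implies that the eigenvalues of $\Delta_\epsilon$ converge to those of $N$ copies of the sphere. The upper bound on the heat trace bounds the counting functions by $C(1+\lambda)$ uniformly in $\epsilon$. Hence the factor $\det_2$ in~\eqref{had} converges for every $\lambda$. By the case $\lambda<0$ the coefficient $b_1$ converges too, and the lemma follows.
\end{proof}

\section{Explicit formula for $\Det(\Delta_F-\lambda)$}\label{S6}

We use the following theorem of Miwa and Malgrange~\cite{Miwa,Mal}; see also~\cite{JMU,Bol}. Take a Fuchsian system with nonresonant residues. Let its finite poles move over the universal cover of the space of distinct points of $\mathbb C$, keeping the monodromy and the exponents fixed. Then there is a holomorphic function $\tau$ on this cover, unique up to a constant factor, with two properties. It vanishes exactly where no Fuchsian system with these data exists, and elsewhere
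\begin{equation}\label{jmu}
d\log\tau=\sum_{a\neq b}\frac{\tr A_aA_b}{a-b}\,da .
\end{equation}

Let $\mathcal Z$ be the universal cover, based at $Z^0$, of the connected manifold of configurations in $\mathbb C\setminus\{0\}$ without antipodal pairs. For admissible $s$ we have $D_0(\lambda)\neq0$. By Lemma~\ref{shrink}, $\lambda\notin\sigma(\Delta_\epsilon)$ for small $\epsilon$, and so $\mathrm{RH}_s$ is solvable at $\epsilon Z^0$. The tau-function $\tau_s$ of $\mathrm{RH}_s$ is therefore defined. On $\mathcal Z$ we put
$$
T_s(Z)=\tau_s(z_1,\dots,z_n,z_1^*,\dots,z_n^*)\prod_{k=1}^n(z_k-z_k^*)^{-\theta_k}.
$$

\begin{theorem}\label{T}
Let $W$ be a flat Hermitian bundle of rank $N$ as in Section~\ref{S2}, for instance $W=f_*\mathbb C$ for a meromorphic function $f$ of degree $N$. Let $s$ be admissible and $\lambda=s(s-1)$.
\begin{enumerate}
\item For $Z\in\mathcal Z$, the number $\lambda$ is an eigenvalue of $\Delta_F$ if and only if the problem $\mathrm{RH}_s$ has no solution.
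\item The functions $\tau_s$ can be normalized so that $T_s(\epsilon Z^0)/T_{s'}(\epsilon Z^0)\to1$ as $\epsilon\to0$ for all admissible $s,s'$. This determines them up to one common factor. With this normalization
$$
\Det(\Delta_F-\lambda)=C\,D_0(\lambda)^N\,T_s(Z),
$$
where $C\neq0$ is independent of $Z\in\mathcal Z$ and of $s$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $s$. On the nonempty open subset of $\mathcal Z$ where $\lambda\notin\sigma(\Delta_F)$, the system~\eqref{fuchs} solves $\mathrm{RH}_s$. There~\eqref{form}, \eqref{dlog} and~\eqref{jmu} give
$$
d\log\Det(\Delta_F-\lambda)=d\log T_s .
$$
So on a component of this set $\Det(\Delta_F-\lambda)=C(s)D_0(\lambda)^NT_s$ with a constant $C(s)\neq0$. Both sides are real-analytic, and hence the equality holds on all of $\mathcal Z$. Comparing the zeros we obtain the first assertion.

By Lemma~\ref{shrink}, $T_s(\epsilon Z^0)/T_{s'}(\epsilon Z^0)\to C(s')/C(s)$. This limit is finite and nonzero. It equals $1$ for all $s,s'$ precisely when the $\tau_s$ are normalized so that $C(s)$ does not depend on $s$. This proves the second assertion and~\eqref{main}.
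\end{proof}

In particular, for fixed admissible $s$ the determinant extends holomorphically to the universal cover of the space in which $z_k$ and $z_k^*$ are $2n$ independent distinct points. The next consequence links different parts of the spectrum.

\begin{corollary}\label{rec}
Let $Z\in\mathcal Z$, let $s$ be admissible, and let $s(s-1)\notin\sigma(\Delta_F)$. Then $(s-1)(s-2)$ is an eigenvalue of $\Delta_F$ if and only if the $2M\times2M$ matrix $(B,\,UB)$ is singular. If it is not singular, define $Q(\xi)=\xi^2\Id+\xi Q_1+Q_0$ by
\begin{equation}\label{Q}
U^2B+UBQ_1+BQ_0=0 .
\end{equation}
Then the substitution $\eta\mapsto\eta Q$ transforms~\eqref{fuchs} into the solution of $\mathrm{RH}_{s-1}$.
\end{corollary}
\begin{proof}
Near $a$ a fundamental matrix of~\eqref{fuchs} has the form $\Psi=C_a(\xi-a)^{\Lambda_a}G_a(\xi)$. Here $G_a$ is holomorphic and invertible, and $\Lambda_a$ is diagonal with the eigenvalues of $A_a$. Let $J_a$ be the projection onto the nonzero entries of $\Lambda_a$. The corresponding rows of $G_a(a)$ can be taken to be the $B_j$ with $a_j=a$.

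Since $\mathcal H_{s-1}\cong\mathcal H_s$, a fundamental matrix for $\mathrm{RH}_{s-1}$ is $\Psi Q$ with $Q$ single-valued. The conditions on the exponents say that $(\xi-a)^{-J_a}G_aQ$ is holomorphic and invertible at $a$, that $\xi^{-2}Q$ is so at infinity, and that $Q$ is so elsewhere. Thus $Q$ is a quadratic polynomial, which we may take monic, and $B_jQ(a_j)=0$ for all $j$. These equations are~\eqref{Q}. Conversely, if they hold, then $\det Q$ has degree $2M$ and is divisible by $\prod_j(\xi-a_j)$. It equals this product, and all the invertibility conditions follow.

If $(B,UB)$ is invertible, \eqref{Q} has a unique solution. If it is singular, there is a nonzero column $v=v_0+\xi v_1$ with $B_jv(a_j)=0$ for all $j$. Then no $Q$ exists, since $Q^{-1}v$ would be entire and would vanish at infinity. It remains to apply Theorem~\ref{T} to $s-1$.
\end{proof}

The rows $B_j$ for $s-1$ are left eigenvectors of the new residues, so the step can be repeated. Starting from an admissible $s\in(-\frac12,\frac12)$ with $s(s-1)\notin\sigma(\Delta_F)$, one solves $\mathrm{RH}_{s-1},\mathrm{RH}_{s-2},\dots$ by rational operations until an eigenvalue is met. For nonreal $s$ the process never stops.

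\medskip
We finish by proving the statements about the example in the Introduction. The odd functions on the double covering are the sections of the line bundle $W$ with $n=2$ and $\alpha=\frac12$. Let $D(x)$ be its determinant. Here $M=2$ and $\theta_1=\theta_2=\nu^2$. Each $A_a$ has eigenvalues $0$ and $-\nu$, and $\sum A_a=-2\nu\Id$. Thus $\sum_{b\neq a}\tr A_aA_b=\nu^2$ for each $a$, so complementary pairs of poles have equal traces.

Put $I=\tr A_{z_1}A_{z_2}$ and $J=\tr A_{z_1}A_{z_2^*}$. Since
$$
x=\frac{(z_1-z_2)(z_1^*-z_2^*)}{(z_1-z_1^*)(z_2-z_2^*)},\qquad 1-x=\frac{(z_1-z_2^*)(z_2-z_1^*)}{(z_1-z_1^*)(z_2-z_2^*)},
$$
the formulas~\eqref{form} and~\eqref{dlog} give $\sigma=(x-1)I+xJ$.

Pass to the traceless parts $A_a^0$ and send $(z_2,z_1,z_2^*,z_1^*)$ to $(0,x,1,\infty)$. The Schlesinger equations give, as in~\cite{JM},
$$
\sigma'=I+J,\qquad x(1-x)\sigma''=\pm\tr A^0_{z_2}[A^0_{z_1},A^0_{z_2^*}].
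$$
The square of the last trace is $-2$ times the determinant of the matrix $(\tr A_a^0A_b^0)$ of these three residues. That determinant equals $2IJ(\nu^2-I-J)$. Since $I=x\sigma'-\sigma$ and $J=\sigma+(1-x)\sigma'$, we obtain~\eqref{PVI}. By continuity it holds for all $\nu\notin\mathbb Z$.

At $x=1$ the variables separate. The eigenvalues are $k^2-\frac14$, $k\geq1$, with multiplicity $2k$, so
$$
D(1)=e^{2\nu^2-4\zeta_R'(-1)}G(1+\nu)^2G(1-\nu)^2 .
$$
By Lemma~\ref{var} and rotational symmetry $D$ is analytic in $x$ near $1$. Hence $\sigma(1)=0$ for $\nu\notin\mathbb Z$. If $j$ is attached to $z_1$, then at $x=1$ the radial part of $Y_j$ and of $Y_{j^*}$ is a multiple of $\sin\nu(\pi-r)/\sqrt{\sin r}$. Expanding at $r=0$ we find $V_{jj^*}V_{j^*j}=-\nu^2\cot^2\pi\nu$. As $\sigma'=\nu^2-V_{jj^*}V_{j^*j}$, this proves~\eqref{init}.

Write $\varkappa=\nu^2/\sin^2\pi\nu$ and $\sigma=\varkappa(x-1)+\sum_{k\geq2}\sigma_k(1-x)^k$. The terms of order two in~\eqref{PVI} give
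$$
\sigma_2\bigl(\sigma_2-\varkappa(\nu^2-\varkappa)\bigr)=0 .
$$
If $\sigma_2=0$, then comparing the orders of vanishing of the two sides of~\eqref{PVI} shows that $\sigma$ is linear, so that $D(x)=D(1)x^\varkappa$. This cannot hold for all $\nu$, because $D$ is entire in $\lambda$ while $\varkappa$ has poles. Since $\sigma_2$ is meromorphic in $\nu$, we conclude that $\sigma_2=\varkappa(\nu^2-\varkappa)$.

For $2\nu\notin\mathbb Z$ this number is nonzero. In the terms of order $k\geq3$ the coefficient $\sigma_k$ then enters with the factor $4(k-1)^2\sigma_2$, so all $\sigma_k$ are determined recursively. For $\nu=\ell+\frac12$ we have $\varkappa=\nu^2$ and $\sigma_2=0$, which gives $D(x)=D(1)x^{(\ell+1/2)^2}$.

\begin{thebibliography}{99}
\bibitem{Bol} A. Bolibruch, On the tau function for the Schlesinger equation of isomonodromic deformations, Math. Notes 74 (2003).
\bibitem{CH} H. Casini, M. Huerta, Universal terms for the entanglement entropy in 2+1 dimensions, Nucl. Phys. B 764 (2007).
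\bibitem{HK} L. Hillairet, A. Kokotov, Krein formula and S-matrix for Euclidean surfaces with conical singularities, J. Geom. Anal. 23 (2013).
\bibitem{JM} M. Jimbo, T. Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II, Physica D 2 (1981).
\bibitem{JMU} M. Jimbo, T. Miwa, K. Ueno, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I, Physica D 2 (1981).
\bibitem{K} V. Kalvin, On determinants of Laplacians on compact Riemann surfaces equipped with pullbacks of conical metrics by meromorphic functions, J. Geom. Anal. 29 (2019).
\bibitem{K2} V. Kalvin, Polyakov--Alvarez type comparison formulas for determinants of Laplacians on Riemann surfaces with conical singularities, J. Funct. Anal. 280 (2021).
\bibitem{K3} V. Kalvin, Triangulations of singular constant curvature spheres via Belyi functions and determinants of Laplacians, arXiv:2310.04882.
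\bibitem{KK} V. Kalvin, A. Kokotov, Metrics of constant positive curvature with conical singularities, Hurwitz spaces, and determinants of Laplacians, Int. Math. Res. Not. (2019).
\bibitem{Katz} N. Katz, Rigid Local Systems, Ann. of Math. Studies 139, Princeton, 1996.
\bibitem{KoKo} A. Kokotov, D. Korotkin, Isomonodromic tau-function of Hurwitz Frobenius manifolds and its applications, Int. Math. Res. Not. (2006).
\bibitem{LZ} J. Lewis, D. Zagier, Period functions for Maass wave forms I, Ann. of Math. 153 (2001).
\bibitem{Liou} J.-M. Liou, Spectral geometry of Hurwitz spaces with arbitrary ramification, arXiv:2609.19604.
\bibitem{Mal} B. Malgrange, Sur les d\'eformations isomonodromiques I. Singularit\'es r\'eguli\`eres, Progr. Math. 37, Birkh\"auser, 1983.
\bibitem{Miwa} T. Miwa, Painlev\'e property of monodromy preserving deformation equations and the analyticity of $\tau$ functions, Publ. RIMS 17 (1981).
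\bibitem{NT} R. Narayanan, C. Tracy, Holonomic quantum field theory of bosons in the Poincar\'e disk and the zero curvature limit, Nucl. Phys. B 340 (1990).
\bibitem{PBT} J. Palmer, M. Beatty, C. Tracy, Tau functions for the Dirac operator on the Poincar\'e disk, Comm. Math. Phys. 165 (1994).
\bibitem{SMJ} M. Sato, T. Miwa, M. Jimbo, Holonomic quantum fields III, Publ. RIMS 15 (1979).
\bibitem{Shr} V. Shramchenko, ``Real doubles'' of Hurwitz Frobenius manifolds, Comm. Math. Phys. 256 (2005).
\bibitem{Vor} A. Voros, Spectral functions, special functions and the Selberg zeta function, Comm. Math. Phys. 110 (1987).
\end{thebibliography}
\end{document}
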